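\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\CH}{{\rm CH}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\iso}{{\rm iso}}
\newcommand{\num}{{\rm num}}
\newcommand{\lci}{{\rm lci}}
\newcommand{\sm}{{\rm sm}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\tW}{{\widetilde W}}
\newcommand{\tR}{{\widetilde R}}

\begin{document}
\setcounter{tocdepth}{1}

\title[Isotropic and numerical equivalence]{Isotropic and numerical equivalence in positive characteristic}
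\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Vishik's isotropy conjecture over flexible fields of characteristic $p>0$: isotropic and numerical Chow groups with $\F_\ell$-coefficients agree for every prime $\ell\neq p$. For $\ell=p$ we prove it for all classes represented by local complete intersections, and hence for all varieties of dimension at most $p+4$. The main step is a moving lemma, obtained by iterated generic linkage.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
Let $X$ be a smooth projective variety over a field $k$ and let $\ell$ be a prime. A projective $k$-scheme $Y$ is {\em $\ell$-anisotropic} if $\ell$ divides the degree of each of its closed points. If a cycle on $X$ is pushed forward from such a $Y$, then all its intersection numbers are divisible by $\ell$. Dividing $\CH_*(X)/\ell$ by the classes that come from smooth $\ell$-anisotropic varieties, one obtains the {\em isotropic Chow groups} of Vishik \cite{V1}, together with a surjection
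\[
\Ch^\iso_*(X)\to \Ch^\num_*(X)
\]
onto the groups of cycles with $\F_\ell$-coefficients modulo numerical equivalence. Over an algebraically closed field there are no non-empty anisotropic varieties, and this map is in general not injective. The {\em isotropy conjecture} of \cite{V1} asserts that it is an isomorphism when $k$ is {\em flexible}, that is, purely transcendental of infinite transcendence degree over a subfield.

After treating special cases in \cite{V1,V2}, Vishik proved the conjecture in characteristic zero \cite{V3}, and used it to construct many points of the Balmer spectrum of Voevodsky's category of motives. His proof passes through algebraic cobordism and so rests on resolution of singularities. To our knowledge the statement has remained open in positive characteristic.

Our aim is to remove the restriction on the characteristic. Call a class in $\CH_r(X)/\ell$ an {\em l.c.i.\ class} if it has the form $f_*[Y]$ for a morphism $f:Y\to X$ from a projective local complete intersection. Our main result, theorem~\ref{thm:Main}, holds for every flexible field and every prime $\ell$. It says that a class has the form $f_*[Y]$, with $Y$ smooth, projective and $\ell$-anisotropic, if and only if it is a numerically trivial l.c.i.\ class. For $\ell\neq\operatorname{char}k$, every class is an l.c.i.\ class by Gabber's theorem on alterations, so
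\[
\Ch^\iso_*(X)\xrightarrow{\ \sim\ }\Ch^\num_*(X)
\]
for all $X$. For $\ell=p=\operatorname{char}k$ we obtain this isomorphism for cycles of dimension at most three and for cycles of codimension at most $p$. We do not obtain the full conjecture at $\ell=p$. It would follow from our theorem if every class modulo $p$ were an l.c.i.\ class, which we do not prove.

The base-field $k$ is arbitrary unless we say otherwise. Throughout, $X$ is an irreducible smooth projective $k$-scheme. A flexible field of positive characteristic is never perfect, so we must distinguish smooth schemes from regular ones; we write $\Sing(Y)$ for the locus where $Y$ is not smooth over its base-field. Besides the intersection theory of \cite{Fulton}, the proof of theorem~\ref{thm:Main} needs two results, both stated in \S\ref{subsec:Wu}: the Wu formula for Steenrod operations on Chow groups, and a theorem of Milnor on symmetric functions. Alterations and resolution in dimension three enter only in lemma~\ref{lem:LciClasses}, as sources of l.c.i.\ classes.

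Section~\ref{sec:Cycles} contains the definitions. In section~\ref{sec:Link} we attach to $Y\to X$ its {\em generic link} $Y'\to X$, which is defined over a purely transcendental extension and has the opposite class. Passing to the link lowers the dimension of the singular locus. It also raises by one the least codimension of a cycle whose intersection numbers we do not control. Iterating, we arrive in section~\ref{sec:Moving} at a moving lemma, valid for any integer $n$: if the characteristic numbers of $Y\to X$ are divisible by $n$, then $Y$ may be replaced by an $n$-anisotropic variety. In section~\ref{sec:Numbers} we show that, for $n$ prime, the class of a smooth variety has a representative of this kind as soon as it is numerically trivial. The main results are deduced in section~\ref{sec:Isotropy}.

Several of the ideas are taken from earlier work. The use of generic members of linear systems to produce anisotropic varieties is due to Vishik \cite{V1}. So is the plan of first lifting a numerically trivial cycle to a numerically trivial cobordism class \cite{V3}; section~\ref{sec:Numbers} carries out a version of this step with characteristic numbers, by the classical method of Thom and Milnor \cite{Milnor}. Linkage and generic links were studied by Peskine--Szpiro \cite{PS} and Huneke--Ulrich \cite{HU}, and residual intersections were used to smooth cycles by Hironaka \cite{Hironaka} and by Koll\'ar--Voisin \cite{KV}.

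\section{Cycles and characteristic numbers}\label{sec:Cycles}

\subsection{Anisotropic schemes}
Fix an integer $n\ge2$ and write $\Ch$ for $\CH/n$. For a projective $k$-scheme $Y$, let $\deg:\Ch_*(Y)\to\Z/n$ be the degree of the zero-dimensional component. We call $Y$ {\em anisotropic} if this map is zero. A class $\alpha\in\Ch_r(X)$ is {\em numerically trivial} if $\deg(\alpha\cdot x)=0$ for all $x\in\Ch^r(X)$.

\begin{definition}
The group $\Ch^\num_*(X)$ is the quotient of $\Ch_*(X)$ by the numerically trivial classes. The group $\Ch^\iso_*(X)$ is the quotient of $\Ch_*(X)$ by the sum of the subgroups $f_*\Ch_*(Y)$, for all $f:Y\to X$ with $Y$ smooth, projective and anisotropic.
\end{definition}

If $Y$ is anisotropic, the projection formula shows that $f_*\Ch_*(Y)$ consists of numerically trivial classes. Thus $\Ch_*^\num(X)$ is a quotient of $\Ch_*^\iso(X)$.

By a {\em rational extension} of $k$ we mean a finitely generated purely transcendental extension $K$. For a $k$-scheme $Y$ of finite type, the map $\Ch_*(Y)\to\Ch_*(Y_K)$ is surjective, by homotopy invariance and localization. If $Y$ is projective, this map preserves degrees. Hence anisotropy and numerical triviality are preserved by rational extensions, and, passing to the limit, by all purely transcendental extensions.

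\subsection{Cycles over $X$}

\begin{definition}
An {\em l.c.i.\ cycle of dimension $r$} over $X$ is a morphism $f:Y\to X$, where $Y$ is a projective $k$-scheme of pure dimension $r$ that is a local complete intersection over $k$. We allow $Y$ to be empty or disconnected. The cycle is {\em smooth} if $Y$ is smooth over $k$. Its {\em class} is
\[
[Y\to X]:=f_*[Y]\in\Ch_r(X).
\]
We let $\Ch_r^\sm(X)\subset\Ch_r^\lci(X)\subset\Ch_r(X)$ be the sets of classes of smooth cycles and of l.c.i.\ cycles, respectively.
\end{definition}

Taking disjoint unions shows that both sets are closed under addition. Since $\Ch_r(X)$ is killed by $n$, they are subgroups.

\begin{definition}\label{def:Null}
Let $f:Y\to X$ be a smooth cycle.\\
i) The {\em characteristic numbers} of $f$ are the elements $\deg(b\cdot f^*x)$ of $\Z/n$, where $x$ is in $\Ch^*(X)$ and $b$ is a polynomial in the Chern classes of $T_Y$.\\
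ii) A {\em null subring} for $f$ is a graded subring $R\subset\Ch^*(Y)$ that contains $f^*\Ch^*(X)$ and the Chern classes of $T_Y$, and satisfies $\deg(R)=0$.\\
iii) A null subring $R$ is {\em full below $s$} if $R^a=\Ch^a(Y)$ for all $a<s$.
\end{definition}

\begin{remarks}\label{rem:Null}
(1) If the characteristic numbers of $f$ vanish, then $f^*\Ch^*(X)$ and the Chern classes of $T_Y$ generate a null subring. It is trivially full below $0$.\\[5pt]
(2) If $Y$ has dimension $r$ and some null subring is full below $r+1$, then $Y$ is anisotropic.
\end{remarks}

\begin{lemma}\label{lem:ChernSmooth}
Suppose that $k$ is infinite. Let $f:Y\to X$ be a smooth cycle of dimension $r$ and let $b\in\Ch^d(Y)$ be a polynomial in Chern classes of vector bundles on $Y$. Then $f_*b$ is in $\Ch^\sm_{r-d}(X)$.
\end{lemma}

\begin{proof}
Let $u:F\to Y$ be a tower of projective bundles on which each of the bundles in question has a filtration with line bundle quotients. There is a product $\mu$ of first Chern classes of line bundles on $F$ with $u_*\mu=1$. Then $f_*b=(fu)_*(u^*b\cdot\mu)$, and $u^*b\cdot\mu$ is a polynomial in first Chern classes of line bundles. Every line bundle is a difference of very ample ones, so $u^*b\cdot\mu$ is an integral linear combination of products of very ample divisor classes. By Bertini's theorem, each such product is the class of a smooth closed subscheme of $F$.
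\end{proof}

\section{The generic link}\label{sec:Link}

\subsection{The construction}\label{subsec:Construction}
Let $f:Y\to X$ be an l.c.i.\ cycle of dimension $r$. Choose a closed immersion $g:Y\to\P^M$ such that $g^*\sO(1)$ is the $n$th power of a line bundle, and set $W=X\times\P^M$. We take $M$ so large that $c:=\dim W-r$ is at least $2$. As $W$ is smooth, the map
\[
i:=(f,g):Y\to W
\]
is a regular closed immersion of codimension $c$; let $N$ be its normal bundle.

Let $\pi:\tW\to W$ be the blow-up along $Y$. Let $j:E\to\tW$ be the exceptional divisor and $q:E=\P(N)\to Y$ the projection. We write $e=c_1(\sO(E))$ and $\xi=c_1(\sO_E(1))=-j^*e$. The scheme $\tW$ is integral of dimension $r+c$. It is a local complete intersection over $k$, since the blow-up of a regular immersion is an l.c.i.\ morphism \cite[B.8]{Fulton}. It is smooth outside $q^{-1}(\Sing Y)$.

Let $H$ be a very ample line bundle on $W$. Choose a positive multiple $m$ of $n$ such that $\sI_Y\otimes H^{m-1}$ is generated by its global sections. Then
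\[
D:=\pi^*H^{m}\otimes\sO(-E)
\]
is very ample on $\tW$. Modulo $n$ we have $c_1(D)=-e$, and therefore
\begin{equation}\label{eqn:Top}
c_1(D)^c\cap[\tW]=-j_*(\xi^{c-1}\cap[E])\quad\text{in }\Ch_r(\tW).
\end{equation}

Let $A$ be the affine space of the vector space $H^0(\tW,D)^{\oplus c}$, let $K=k(A)$, and let $\sY\subset\tW\times A$ be the zero scheme of the tautological section of $D^{\oplus c}$. Since $D$ is generated by its sections, $\sY$ is a vector bundle over $\tW$, of rank $\dim A-c$.

\begin{definition}
Let $Y'\subset\tW_K$ be the generic fiber of $\sY\to A$. We call the projection $f':Y'\to X_K$ a {\em generic link} of $f$.
\end{definition}

Let $\iota:Y'\to\tW_K$ be the inclusion. Flat pull-back to $\sY$, followed by restriction to the generic fiber, defines a homomorphism
\[
\rho:\Ch_{*+c}(\tW)\to\Ch_*(Y').
\]

\begin{lemma}\label{lem:Link}
(1) The scheme $Y'$ is integral, and $f'$ is an l.c.i.\ cycle of dimension $r$ over $X_K$.\\[5pt]
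(2) We have $\dim\Sing(Y')\le\dim\Sing(Y)-1$, where a scheme of negative dimension is empty. In particular, $Y'$ is smooth if $Y$ is.\\[5pt]
(3) The map $\rho$ is surjective, and $\iota_*\rho(z)=(c_1(D)^c\cap z)_K$ for all $z$.\\[5pt]
(4) $[Y'\to X_K]=-[Y\to X]_K$ in $\Ch_r(X_K)$.
\end{lemma}

\begin{proof}
For an integral closed subscheme $T\subset\tW$, the restriction $\sY_T$ of the vector bundle $\sY$ is integral of dimension $\dim T+\dim A-c$. Its generic fiber over $A$ is $T_K\cap Y'$, which is therefore either empty or integral of dimension $\dim T-c$.

For (1), take $T=\tW$. The intersection is not empty, as $D$ is very ample and $c\le\dim\tW$. Thus $Y'$ is integral, and it has codimension $c$ and is locally defined by $c$ equations in the local complete intersection $\tW_K$.

For (2), let $\Sigma=q^{-1}(\Sing Y)$. It has dimension at most $\dim\Sing(Y)+c-1$, so $\Sigma_K\cap Y'$ has dimension at most $\dim\Sing(Y)-1$. It remains to see that $Y'$ is smooth outside $\Sigma_K$. Let $w$ be a geometric point of the smooth scheme $\tW\setminus\Sigma$. Since $D$ is very ample, taking differentials maps the fiber $\sY_w$ linearly onto the space of $c\times(r+c)$ matrices. The matrices of rank less than $c$ form a subset of codimension $r+1$. Hence the points of $\sY$ over $\tW\setminus\Sigma$ at which $\sY\to A$ is not smooth form a set of dimension at most $\dim\sY-r-1=\dim A-1$. This set does not meet the generic fiber.

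In (3), pull-back to the vector bundle $\sY$ is surjective, and so is restriction to the generic fiber. For $T$ as above, the tautological section of $D^{\oplus c}$ on $T\times A$ is locally given by $c$ independent linear forms. It is thus a regular section with zero scheme $\sY_T$, which gives the formula for $z=[T]$.

Finally, apply (3) to $z=[\tW]$ and push forward to $X_K$. Since $q_*(\xi^{c-1}\cap[E])=[Y]$, assertion (4) follows from \eqref{eqn:Top}.
\end{proof}

\subsection{The Chow ring of a link}
The next result is the heart of the argument. The cycles on $Y'$ come from $\tW$, and a cycle on $Y$ contributes to the Chow ring of $\tW$ only through $j_*$, which raises the codimension.

\begin{proposition}\label{prop:Step}
Let $f:Y\to X$ be a smooth cycle with a null subring that is full below $s$. Then a generic link $f':Y'\to X_K$ has a null subring that is full below $s+1$.
\end{proposition}

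\begin{proof}
We keep the notation of \S\ref{subsec:Construction}. The schemes $E$, $\tW$ and $Y'$ are now smooth, and $\rho:\Ch^*(\tW)\to\Ch^*(Y')$ is the ring homomorphism $z\mapsto\iota^*(z_K)$. Let $R$ be the given null subring.

The ring $\Ch^*(W)$ is generated by $\Ch^*(X)$ and the hyperplane class of $\P^M$. The hyperplane class restricts to zero in $\Ch^1(Y)$, by the choice of $g$. Thus $i^*\Ch^*(W)\subset R$. It follows that $c(N)=i^*c(T_W)\cdot c(T_Y)^{-1}$ is in $R$.

Let $R_E\subset\Ch^*(E)$ be the subring generated by $q^*R$ and $\xi$. The classes $q_*(\xi^a)$ are polynomials in the Chern classes of $N$, so
\begin{equation}\label{eqn:Push}
q_*R_E\subset R.
\end{equation}
Define
\[
\tR:=\pi^*\Ch^*(W)+j_*R_E\subset\Ch^*(\tW).
\]
From $j^*\pi^*=q^*i^*$ and $j^*j_*y=-\xi y$ we get
\begin{equation}\label{eqn:Restrict}
j^*\tR\subset R_E.
\end{equation}
Together with the formula $z\cdot j_*y=j_*(j^*z\cdot y)$, this shows that $\tR$ is a graded subring. We claim that $R':=\rho(\tR)$ has the required properties.

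\medskip
\noindent
\emph{Step 1:} $R'$ contains $f'^*\Ch^*(X_K)$ and $c(T_{Y'})$. The first inclusion holds because $\Ch^*(X)\to\Ch^*(X_K)$ is surjective. By the formula for the Chern classes of a blow-up \cite[theorem 15.4]{Fulton},
\[
c(T_\tW)=\pi^*c(T_W)+j_*\big(q^*c(T_Y)\cdot\gamma\big),
\]
where $\gamma$ is an integral polynomial in $\xi$ and the $q^*c_a(N)$. Thus $c(T_\tW)$ is in $\tR$. So is $c_1(D)=-j_*1$. The normal bundle of $Y'$ in $\tW_K$ is the restriction of $D^{\oplus c}$, hence
\[
c(T_{Y'})=\rho\big(c(T_\tW)\cdot(1+c_1(D))^{-c}\big)\in R'.
\]

\medskip
\noindent
\emph{Step 2:} $\deg(R')=0$. For $z\in\tR$, lemma~\ref{lem:Link}(3) and \eqref{eqn:Top} give
\[
\deg\rho(z)=\deg\big(c_1(D)^c\cdot z\big)=-\deg q_*\big(\xi^{c-1}\cdot j^*z\big).
\]
By \eqref{eqn:Restrict} and \eqref{eqn:Push}, the class $q_*(\xi^{c-1}\cdot j^*z)$ is in $R$, so its degree is zero.

\medskip
\noindent
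\emph{Step 3:} $R'$ is full below $s+1$. Take $a\le s$. By the localization sequence and the projective bundle formula,
\begin{align*}
\Ch^a(\tW)&=\pi^*\Ch^a(W)+j_*\Ch^{a-1}(E),\\
\Ch^{a-1}(E)&=\sum_{b\le a-1}\xi^{a-1-b}\cdot q^*\Ch^b(Y).
\end{align*}
In the second sum $b<s$, so $\Ch^b(Y)=R^b$. Thus $\Ch^a(\tW)=\tR^a$. As $\rho$ is surjective, $\Ch^a(Y')=R'^a$.
\end{proof}

\section{A moving lemma}\label{sec:Moving}
If $K$ is a rational extension of $k$, then $X_K$ is again irreducible, smooth and projective. We may therefore iterate the construction of section~\ref{sec:Link}.

\begin{proposition}\label{prop:Smoothing}
For each $\alpha\in\Ch_r^\lci(X)$ there is an infinite rational extension $K$ of $k$ such that $\alpha_K$ is in $\Ch_r^\sm(X_K)$.
\end{proposition}

\begin{proof}
Write $\alpha=[Y\to X]$ for an l.c.i.\ cycle, and take $2r+2$ successive generic links. The result is defined over a rational extension $K\neq k$, which is an infinite field. It is smooth by lemma~\ref{lem:Link}(2), since $\dim\Sing(Y)\le r$. Its class is $\alpha_K$ by lemma~\ref{lem:Link}(4), since the number of links is even.
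\end{proof}

\begin{theorem}\label{thm:Moving}
Let $k$ be any field and $n\ge2$ any integer. Let $Y\to X$ be a smooth cycle whose characteristic numbers vanish in $\Z/n$. Then there is a rational extension $K$ of $k$ and a smooth cycle $Y^*\to X_K$, with $Y^*$ irreducible and anisotropic, such that
\[
[Y^*\to X_K]=[Y\to X]_K.
\]
\end{theorem}

\begin{proof}
Let $r$ be the dimension of the cycle, and let $Y^*\to X_K$ be the result of $2r+2$ successive generic links. By lemma~\ref{lem:Link}, $Y^*$ is smooth and irreducible and has the desired class. By remark~\ref{rem:Null}(1) and proposition~\ref{prop:Step}, it has a null subring that is full below $2r+2$. It is therefore anisotropic by remark~\ref{rem:Null}(2).
\end{proof}

\section{Characteristic numbers modulo a prime}\label{sec:Numbers}
From now on $n=\ell$ is a prime, possibly equal to the characteristic of $k$.

\subsection{The Wu relations}\label{subsec:Wu}
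Let $B$ be the graded ring of symmetric functions in $x_1,x_2,\ldots$ over $\F_\ell$. It has as basis the monomial symmetric functions $s_\omega$, indexed by partitions $\omega$; here $s_\emptyset=1$. We write $|\omega|$ for the sum of the parts of $\omega$. For a virtual vector bundle $V$ on a smooth scheme, substituting the Chern classes of $V$ for the elementary symmetric functions gives a class $b(V)$ for each $b\in B$. For $Y$ smooth we set $\nu_Y=-T_Y$. The classes $b(\nu_Y)$ are exactly the polynomials in the Chern classes of $T_Y$.

Let $S:B\to B$ be the ring homomorphism induced by $x_a\mapsto x_a+x_a^\ell$, and let $w=\prod_a(1+x_a^{\ell-1})$. Define operators $P^i$ on $B$, raising the degree by $i(\ell-1)$, by
\[
w\cdot S(b)=\sum_{i\ge0}P^i(b).
\]
Under the Thom isomorphism $B\cong H^*(MU,\F_\ell)$, these are the reduced power operations (for $\ell=2$, the squares $Sq^{2i}$). Call a partition {\em non-$\ell$-adic} if none of its parts has the form $\ell^a-1$ with $a\ge1$; this includes the empty partition. We use the following two results.

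\medskip
\noindent
(M) {\em The $\F_\ell$-vector space $B$ is spanned by the $s_\omega$ with $\omega$ non-$\ell$-adic, together with the images of the operators $P^i$, $i>0$.}

\medskip
\noindent
(W) {\em For smooth projective $k$-schemes $Y$, there are operations $S^i:\Ch^*(Y)\to\Ch^{*+i(\ell-1)}(Y)$, commuting with pull-backs, such that $S^0$ is the identity, $S=\sum_iS^i$ is a ring homomorphism, $S(c_1(L))=c_1(L)+c_1(L)^\ell$ for each line bundle $L$, and}
\begin{equation}\label{eqn:Wu}
\deg\big(w(\nu_Y)\cdot S(y)\big)=\deg(y)\quad\text{for all }y\in\Ch^*(Y).
\end{equation}

\medskip
Statement (M) is part of Milnor's theorem that these $s_\omega$ form a basis of $H^*(MU,\F_\ell)$ as a module over the algebra of reduced powers \cite{Milnor}. In (W), the $S^i$ are the Steenrod operations, and \eqref{eqn:Wu} is their Riemann--Roch formula for the map $Y\to\operatorname{Spec}k$. We refer to Brosnan \cite{Brosnan} for $\ell\neq\operatorname{char}k$ and to Primozic \cite{Primozic} for $\ell=\operatorname{char}k$.

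The splitting principle gives $S(b(V))=S(b)(V)$ for a vector bundle $V$. The same then holds for virtual bundles, as the total Chern class and its image under $S$ are both multiplicative in $V$. Hence
\begin{equation}\label{eqn:Thom}
w(\nu_Y)\cdot S(b(\nu_Y))=\sum_{i\ge0}P^i(b)(\nu_Y).
\end{equation}

For a smooth cycle $f:Y\to X$ of dimension $r$ and a partition $\omega$, set
\[
\sigma_\omega(Y):=f_*\big(s_\omega(\nu_Y)\big)\in\Ch_{r-|\omega|}(X).
\]
This is additive for disjoint unions, and $\sigma_\emptyset(Y)=[Y\to X]$.

\begin{lemma}\label{lem:Wu}
Let $f:Y\to X$ be a smooth cycle. Suppose that $\sigma_\omega(Y)$ is numerically trivial for every non-$\ell$-adic partition $\omega$. Then all characteristic numbers of $f$ vanish.
\end{lemma}

\begin{proof}
Let $r=\dim Y$. We show by induction on $d$ that $\deg(b(\nu_Y)\cdot f^*x)=0$ for all $b\in B$ of degree $d$ and all $x\in\Ch^{r-d}(X)$. For $b=s_\omega$ with $\omega$ non-$\ell$-adic, this is our hypothesis, by the projection formula. By (M), it remains to treat $b=P^i(b')$ with $i>0$ and $b'$ of degree $d-i(\ell-1)$.

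The class $y=b'(\nu_Y)\cdot f^*x$ has codimension $r-i(\ell-1)<r$, so $\deg(y)=0$. By \eqref{eqn:Wu} and \eqref{eqn:Thom},
\[
0=\sum_{a=0}^i\deg\big(P^a(b')(\nu_Y)\cdot f^*S^{i-a}(x)\big).
\]
For $a<i$ the element $P^a(b')$ has degree less than $d$, so the corresponding term vanishes by induction. The term with $a=i$ is $\deg(b(\nu_Y)\cdot f^*x)$.
\end{proof}

\subsection{Changing the representative}
Let $d\ge1$ be an integer that is not of the form $\ell^a-1$. We recall the standard choice of a smooth projective variety $M_d$ of dimension $d$ with
\begin{equation}\label{eqn:Generator}
\deg s_{(d)}(\nu_{M_d})\neq0\quad\text{in }\F_\ell.
\end{equation}
If $\ell$ does not divide $d+1$, take $M_d=\P^d$, for which this number is $-(d+1)$. Otherwise write $d+1=uv$, with $u\ge2$ a power of $\ell$ and $v\ge2$ prime to $\ell$. Take for $M_d$ the hypersurface $\sum_{a=0}^uy_az_a=0$ in $\P^u\times\P^{d+1-u}$. The number is then $\binom{d+1}{u}$, which is congruent to $v$ modulo $\ell$. For a non-$\ell$-adic partition $\omega=(d_1,\ldots,d_t)$, set $M_\omega=M_{d_1}\times\cdots\times M_{d_t}$.

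\begin{proposition}\label{prop:Representative}
Suppose that $k$ is infinite, and let $\alpha\in\Ch_r^\sm(X)$ be numerically trivial. Then $\alpha$ is the class of a smooth cycle whose characteristic numbers all vanish.
\end{proposition}

\begin{proof}
By lemma~\ref{lem:Wu}, it suffices to find a smooth cycle $Y\to X$ of class $\alpha$ with $\sigma_\omega(Y)=0$ for all non-empty non-$\ell$-adic $\omega$. This condition is automatic for $|\omega|>r$. Order the finitely many partitions with $|\omega|\le r$ first by increasing $|\omega|$, then by increasing number of parts, and then arbitrarily.

Let $\omega=(d_1,\ldots,d_t)$ be non-empty and non-$\ell$-adic with $|\omega|\le r$, and let $Z\to X$ be a smooth cycle of dimension $r-|\omega|$. We regard $M_\omega\times Z$ as a smooth cycle over $X$ through the second factor. The Whitney formula gives, for each partition $\mu$,
\[
\sigma_\mu(M_\omega\times Z)=\sum\ \Big(\prod_{a=1}^t\deg s_{\mu_a}(\nu_{M_{d_a}})\Big)\cdot\sigma_{\mu_0}(Z).
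\]
The sum is over the tuples of partitions $(\mu_0,\ldots,\mu_t)$ with union $\mu$ and with $|\mu_a|=d_a$ for $1\le a\le t$.

Suppose that $\mu\le\omega$ and that such a tuple exists. Then $|\mu|=|\omega|$, so $\mu_0$ is empty and $\mu$ has at most $t$ parts. Hence $\mu_a=(d_a)$ for $1\le a\le t$, and $\mu=\omega$. Using \eqref{eqn:Generator}, we find
\begin{equation}\label{eqn:Triangular}
\sigma_\mu(M_\omega\times Z)=
\begin{cases}
0&\text{for }\mu<\omega,\\
\lambda_\omega\cdot[Z\to X]&\text{for }\mu=\omega,
\end{cases}
\end{equation}
where $\lambda_\omega\in\F_\ell^\times$ depends only on $\omega$.

Now start with any smooth cycle $Y\to X$ of class $\alpha$, and run through the non-empty non-$\ell$-adic partitions in increasing order. On reaching $\omega$, we know from lemma~\ref{lem:ChernSmooth} that $\sigma_\omega(Y)$ lies in the subgroup $\Ch^\sm_{r-|\omega|}(X)$. Choose a smooth cycle $Z\to X$ of class $-\lambda_\omega^{-1}\sigma_\omega(Y)$, and replace $Y$ with $Y\amalg(M_\omega\times Z)$. By \eqref{eqn:Triangular}, this makes $\sigma_\omega$ vanish and does not change $\sigma_\mu$ for $\mu<\omega$. In particular it does not change $\sigma_\emptyset=\alpha$. After the last step we have the desired cycle.
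\end{proof}

\section{The isotropy conjecture}\label{sec:Isotropy}

\subsection{The main theorem}
We first state the result over an arbitrary field.

\begin{proposition}\label{prop:AnyField}
Let $k$ be a field, $\ell$ a prime, and $\alpha\in\Ch_r^\lci(X)$ a numerically trivial class. Then there is a rational extension $K$ of $k$ and a smooth cycle $Y\to X_K$ of class $\alpha_K$, with $Y$ irreducible and anisotropic.
\end{proposition}

\begin{proof}
Rational extensions preserve numerical triviality. By proposition~\ref{prop:Smoothing} we may therefore assume that $k$ is infinite and that $\alpha$ is in $\Ch_r^\sm(X)$. By proposition~\ref{prop:Representative}, $\alpha$ is the class of a smooth cycle with vanishing characteristic numbers. Now apply theorem~\ref{thm:Moving}.
\end{proof}

\begin{theorem}\label{thm:Main}
Let $k$ be a flexible field of any characteristic and let $\ell$ be any prime. For $\alpha\in\CH_r(X)/\ell$, the following are equivalent.\\[5pt]
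(a) $\alpha=f_*[Y]$ for a morphism $f:Y\to X$, with $Y$ smooth, projective, irreducible, $\ell$-anisotropic and of dimension $r$.\\[5pt]
(b) $\alpha$ is numerically trivial and lies in $\Ch_r^\lci(X)$.
\end{theorem}

\begin{proof}
We saw in section~\ref{sec:Cycles} that (a) implies (b). Assume (b), and write $k=k_0(t_i\,|\,i\in I)$, with $I$ infinite and the $t_i$ algebraically independent over $k_0$. There is a finite subset $I_1\subset I$ such that $X$ and an l.c.i.\ cycle of class $\alpha$ are both defined over $k_1:=k_0(t_i\,|\,i\in I_1)$. Thus $X=(X_1)_k$ and $\alpha=(\alpha_1)_k$ for some $\alpha_1\in\Ch_r^\lci(X_1)$. Since extension of scalars preserves intersection numbers, $\alpha_1$ is numerically trivial.

Proposition~\ref{prop:AnyField} gives a rational extension $K$ of $k_1$ and a smooth cycle $Y_1\to(X_1)_K$ of class $(\alpha_1)_K$, with $Y_1$ irreducible and anisotropic. Embed $K$ in $k$ over $k_1$ by sending a set of independent generators to distinct variables $t_i$ with $i\notin I_1$. Then $k$ is purely transcendental over $K$. Hence $Y:=(Y_1)_k$ is irreducible and anisotropic, and its class is $\alpha$.
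\end{proof}

\subsection{Isotropic Chow groups}
To apply theorem~\ref{thm:Main} we need a supply of l.c.i.\ classes.

\begin{lemma}\label{lem:LciClasses}
Suppose that $k$ is infinite. Then $\Ch_r^\lci(X)=\Ch_r(X)$ in each of the following cases:
\begin{enumerate}
\item $\ell\neq\operatorname{char}k$;
\item $r\le3$;
\item $\dim X-r\le\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z\subset X$ be an integral closed subscheme of dimension $r$. It suffices to show that some multiple of $[Z]$ by an integer prime to $\ell$ is in the subgroup $\Ch_r^\lci(X)$. Recall that a regular scheme of finite type over a field is a local complete intersection over that field.

In case (1), Gabber's theorem \cite[theorem 2.1]{IT} provides a projective, generically finite surjection $Y\to Z$ of degree prime to $\ell$, with $Y$ integral and regular.

In case (2) we may assume, by (1), that $k$ has positive characteristic. Write $Z=(Z_0)_k$, with $Z_0$ integral and projective over a finitely generated subfield $F\subset k$. A reduced quasi-projective scheme of dimension at most three, over a field with finite-dimensional module of absolute differentials, has a projective resolution of singularities \cite{CP}. So there is a projective birational morphism $Y_0\to Z_0$ with $Y_0$ regular. Then $(Y_0)_k\to X$ is an l.c.i.\ cycle of class $[Z]$.

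In case (3), let $d=\dim X-r$; we may assume $d\ge1$. We have
\[
c_d(\sO_Z)=(-1)^{d-1}(d-1)!\,[Z]
\]
in $\CH^d(X)$, by the Riemann--Roch theorem without denominators \cite{Jouanolou}, \cite[example 15.3.1]{Fulton}. The left-hand side is a polynomial in the Chern classes of the terms of a finite locally free resolution of $\sO_Z$. It lies in $\Ch_r^\sm(X)$ by lemma~\ref{lem:ChernSmooth}, applied to the identity map of $X$. Finally, $(d-1)!$ is prime to $\ell$.
\end{proof}

\begin{theorem}\label{thm:Isotropy}
Let $k$ be a flexible field, $X$ a smooth projective variety over $k$, and $\ell$ a prime.\\[5pt]
(1) If $\ell\neq\operatorname{char}k$, then $\Ch_r^\iso(X)\to\Ch_r^\num(X)$ is an isomorphism for all $r$.\\[5pt]
(2) If $\ell=p=\operatorname{char}k$, then this map is an isomorphism for $r\le3$ and for $r\ge\dim X-p$. In particular, it is an isomorphism for all $r$ if $\dim X\le p+4$.
\end{theorem}

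\begin{proof}
The map is surjective. In the stated cases, a numerically trivial class is an l.c.i.\ class by lemma~\ref{lem:LciClasses}. By theorem~\ref{thm:Main} it is the class of a smooth projective anisotropic variety, so it vanishes in $\Ch_r^\iso(X)$.
\end{proof}

\begin{remarks}
(1) For $k$ flexible and $\ell\neq\operatorname{char}k$, apply theorem~\ref{thm:Isotropy} to the components of products $X\times X'$. It follows that the category of Chow motives with $\F_\ell$-coefficients, taken modulo the correspondences coming from anisotropic varieties, is the category of numerical motives with $\F_\ell$-coefficients.\\[5pt]
(2) In the cases covered by theorem~\ref{thm:Isotropy}, the group $\Ch_r^\iso(X)$ does not change if one allows singular anisotropic schemes in its definition, since the classes coming from them are numerically trivial as well.\\[5pt]
(3) Theorem~\ref{thm:Moving} holds for every modulus $n$, but theorem~\ref{thm:Isotropy} does not: Vishik has shown that isotropic and numerical Chow groups with $\Z/\ell^a$-coefficients, $a>1$, can differ in characteristic zero \cite{V4}. The primality of $n$ is first used in section~\ref{sec:Numbers}.
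\end{remarks}

\end{document}
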